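\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\uR}{\underline{R}}
\newcommand{\cR}{\underline{\uR}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\phat}{^{\wedge}_{p}}
\newcommand{\pser}{\langle p\rangle}
\newcommand{\overto}[1]{\xrightarrow{\,#1\,}}
\newcommand{\term}[1]{\textit{#1}}
\let\sma\wedge
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
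\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{cons}[equation]{Construction}

\begin{document}

\title{Relative cyclotomic structures and nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Mandell, and Yuan showed that $THH$ relative to a commutative
ring (pre)cyclotomic spectrum is (pre)cyclotomic when a certain power
operation is the identity.  We prove that for $p$-complete rings this
condition is equivalent to the existence of a multiplicative relative
structure, and that it forces the circle action to be trivial.  We then
prove that every bounded below cyclotomic base with nonzero
$p$-completion detects $p$-local nilpotence.  Hesselholt's obstruction
to a cyclotomic structure over $\bZ$ therefore extends to $ku$, $ko$,
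$tmf$, and all other bounded below commutative ring spectra of finite
chromatic height with nonzero $p$-completion.
\end{abstract}

\maketitle

\section{Introduction}

Topological Hochschild homology ($THH$) can be formed over any
commutative ring spectrum, but its cyclotomic structure need not survive
the change of base.  Hesselholt observed that it is lost over $H\bZ$
(see \cite[7.1]{ABGHLM}).  Bhatt--Morrow--Scholze \cite[\S11.1]{BMS}
showed that it survives over $\bS[t]$, with important consequences in
$p$-adic Hodge theory.  Two general frameworks now account for examples
of the second kind.

The first is due to Blumberg--Mandell--Yuan \cite{BMY}, building on
\cite[\S7]{ABGHLM}, and we adopt their notation.  Fix a prime $p$.  Let
$\bT$ be the circle group and let $\Phi$ be the functor of $C_{p}$
geometric fixed points, with $\bT/C_{p}$ identified with $\bT$.  A
\term{commutative ring precyclotomic spectrum} $\cR$ is a
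$\bT$-equivariant commutative ring orthogonal spectrum $\uR$ with a ring
map $r\colon\Phi\uR\to\uR$.  It is \term{cyclotomic} when $r$ is an
equivalence on fixed points for all finite $p$-subgroups.  The underlying
non-equivariant ring $R$ has a norm map $\nu\colon R\to\Phi\uR$, and so a
self-map $\Psi=r\circ\nu$.  Theorem~A of \cite{BMY} says that if $\Psi$
is homotopic to the identity as a map of commutative ring spectra, then
\[
THH^{\uR}(A)=THH(A)\sma_{THH(R)}\uR
\]
is a (pre)cyclotomic $\cR$-module for every $R$-algebra $A$.  With a
choice of such a homotopy, $\cR$ is called a \term{(pre)cyclotomic base}.

The second framework is due to Hahn--Raksit--Wilson \cite[\S3.2]{HRW}.
It gives $R$ the trivial circle action and asks for a lift of the
Tate-valued Frobenius $R\to R^{tC_{p}}$ to $(R^{tC_{p}})^{h\bT}$.  To keep
the two notions apart, we call a ring with such a lift a \term{Borel
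base}.  Carmeli--Luecke \cite{CL} proved that $MU$ and the Thom spectra
$MU\langle n\rangle$ are Borel bases; the case of $MU$ had been announced
by Devalapurkar--Hahn--Raksit--Yuan.

These results give sufficient conditions and examples.  The purpose of
this paper is to show that the first condition is exact, to compare it
with the second, and to determine a strong constraint that both impose on
$R$.

By a \term{relative precyclotomic structure} on $THH^{\uR}$ we mean a
natural map $\Phi THH^{\uR}(A)\to THH^{\uR}(A)$ that agrees with $r$ for
$A=R$.  We call it \term{multiplicative} if it is lax symmetric monoidal
in $A$ (Definition~\ref{defn:rel}).  We do not require it to be
compatible with the cyclotomic structure on $THH(A)$.

\begin{main}\label{main:crit}
Let $\cR$ be a commutative ring (pre)cyclotomic spectrum.  Assume either
that $R$ is $p$-complete or that the circle acts trivially on $R$.  The
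following are equivalent.
\begin{enumerate}
\item $\Psi$ is homotopic to the identity as a map of commutative ring
spectra.
\item $THH^{\uR}$ lifts to a symmetric monoidal functor from associative
$R$-algebras to (pre)cyclotomic $\cR$-modules.
\item $THH^{\uR}$ admits a multiplicative relative precyclotomic
structure.
\end{enumerate}
If $THH^{\uR}$ admits any relative precyclotomic structure,
multiplicative or not, then $\Psi$ is homotopic to the identity as a map
of spectra.
\end{main}

The implication from (1) to (2) is a multiplicative form of
\cite[Thm.~A]{BMY} and follows from the argument given there.  The new
content is the converse.  For an arbitrary $\cR$, the converse holds
after $p$-completion (Theorem~\ref{thm:converse}).

The definition of a (pre)cyclotomic base allows any circle action on $R$.
Our next theorem shows that $p$-adically only the trivial action occurs.
It also shows that the hypothesis $\Psi\simeq\id$ can be weakened if one
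is willing to change the Frobenius on $R$.

\begin{main}\label{main:action}
Let $\cR$ be a commutative ring precyclotomic spectrum.
\begin{enumerate}
\item If $\Psi$ is a $p$-adic equivalence, then the circle acts trivially
on $R\phat$.
\item If $\cR$ is cyclotomic, $R$ is bounded below, and the circle acts
trivially on $R\phat$, then $R\phat$ is a Borel base, whatever $\Psi$ may
be.  Consequently $THH$ relative to $R\phat$ lifts to $p$-cyclotomic
spectra in the sense of Nikolaus--Scholze.
\end{enumerate}
\end{main}

Every commutative ring spectrum underlies a precyclotomic base
\cite[\S7.2]{BMY}.  Our last theorem shows how different the cyclotomic
case is.  Here $K(m)$ is Morava $K$-theory at $p$, with $K(0)=H\bQ$ and
$K(\infty)=H\bF_{p}$.

\begin{main}\label{main:nil}
Let $R$ be a bounded below commutative ring spectrum with $R/p\not\simeq0$.
Assume one of the following.
\begin{enumerate}
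\item The Tate-valued Frobenius of $R$ lifts to $(R^{tC_{p}})^{h\bT}$ as a
map of spectra.
\item For the trivial action and some Frobenius on the spectrum $R$, the
collapse map $THH(R)\to R$ is a map of $p$-cyclotomic spectra in the
sense of Nikolaus--Scholze.
\item $R$ underlies a commutative ring cyclotomic spectrum $\cR$ for which
$THH^{\uR}$ admits a relative precyclotomic structure.
\end{enumerate}
Then $K(m)_{*}R\neq0$ for all $0\leq m\leq\infty$, and so $R$ detects
$p$-local nilpotence.  In particular this holds when $R$ is a Borel base
or underlies a cyclotomic base.
\end{main}

Thus no choice of equivariant structure makes $ku$, $ko$, or $tmf$ into a
cyclotomic base, at any prime.  Section~\ref{sec:examples} has further
examples.  Hahn \cite{Hahn} proved that a $K(m)$-acyclic commutative ring
spectrum is $K(m+1)$-acyclic, so the heights at which $R$ is nonzero form
an initial interval.  Theorem~\ref{main:nil} says that for a cyclotomic
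base this interval does not end.

The proof of Theorem~\ref{main:nil} is modeled on the fact that $p$ is
not nilpotent in a nonzero $\delta$-ring, because $\delta$ lowers
$p$-adic valuation by one.  This is the mechanism behind the proof of
May's nilpotence conjecture in \cite{MNN}.  The Tate-valued Frobenius has
also been used to produce $\delta$-structures, and hence obstructions, in
\cite{CNY, Sz}.  We show that a lift of Frobenius lowers the exponent of
$v_{m}$ modulo $(p,\dotsc,v_{m-1})$ in the same way, for every $m$.  The
Carmeli--Luecke lift for $MU$ is an input to the argument.  The proof of
Theorem~\ref{main:crit} adapts the Yoneda and Day convolution arguments
that characterize the Tate diagonal \cite[III.1.2, III.3.1]{NS},
\cite{Nik}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix conventions and state the foundational results
that we use.  Apart from the proof of Proposition~\ref{prop:equivariant},
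we work in $\infty$-categories, and all functors are derived.  We write
$\Sp$, $\Alg$, and $\CAlg$ for spectra, associative ring spectra, and
commutative ($E_{\infty}$) ring spectra, and $\Alg_{R}$ for associative
$R$-algebras.  The circle \term{acts trivially} on a commutative ring
spectrum if the corresponding functor $B\bT\to\CAlg$ is equivalent to a
constant one.  We always choose such an equivalence to be the identity on
the underlying ring.

Let $\Sp^{\bT}$ denote genuine $\bT$-spectra, localized at the maps that
are equivalences on $C_{p^{n}}$ fixed points for all $n$.  The functor
$\Phi\colon\Sp^{\bT}\to\Sp^{\bT}$ and the forgetful functor to spectra
with circle action are symmetric monoidal and preserve colimits.  There
is a lax symmetric monoidal natural map
\[
\ell\colon\Phi X\to X^{tC_{p}}
\]
of spectra with circle action \cite[Ch.~II]{NS}.  The functor
$THH\colon\Alg\to\Sp^{\bT}$ is symmetric monoidal, preserves sifted
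colimits, and has a symmetric monoidal equivalence $THH\simeq\Phi THH$
\cite{ABGHLM, BM}.  We write $\iota\colon A\to THH(A)$ for the usual
non-equivariant inclusion.  For commutative $C$, we have
$THH(C)=C\otimes\bT$, and we write $\pi\colon THH(C)\to C$ for the
collapse map.

A $\bT$-equivariant commutative ring orthogonal spectrum $\uR$ determines
a commutative algebra in $\Sp^{\bT}$ and two further maps.  The first is
the equivariant ring map $c\colon THH(R)\to\uR$ with $c\iota=\id$
\cite[2.4]{BMY}.  The second is the norm
\begin{equation}\label{eq:norm}
\nu\colon R\to\Phi^{C_{p}}N_{e}^{C_{p}}R\to\Phi^{C_{p}}\uR ,
\end{equation}
the composite of the diagonal and the counit of the norm adjunction.

\begin{prop}[{\cite[4.8, 5.1]{BMY}}]\label{prop:BMY}
Let $\cR$ be a commutative ring precyclotomic spectrum.  As a map of
commutative ring spectra, $\Psi$ is homotopic to the composite
\[
R\overto{\iota}THH(R)\simeq\Phi THH(R)\overto{\Phi c}\Phi\uR\overto{r}\uR .
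\]
A homotopy from $\Psi$ to the identity in $\CAlg$ makes $c$ a map of
commutative ring precyclotomic spectra.
\end{prop}

We regard $THH^{\uR}$ as a lax symmetric monoidal functor
$\Alg_{R}\to\Sp^{\bT}$.  Its value at $R$ is $\uR$.

\begin{defn}\label{defn:rel}
A \term{relative precyclotomic structure} on $THH^{\uR}$ is a natural
transformation
\[
r_{A}\colon\Phi THH^{\uR}(A)\to THH^{\uR}(A)
\]
of functors $\Alg_{R}\to\Sp^{\bT}$ with $r_{R}\simeq r$.  A
\term{multiplicative} one is a transformation of lax symmetric monoidal
functors with $r_{R}\simeq r$ as maps of commutative algebras.
\end{defn}

Some condition at $A=R$ is needed, since the zero map is always a
precyclotomic structure.

Finally, recall from \cite[IV.1]{NS} the Tate-valued Frobenius
\[
\Fr\colon R\to(R^{(p)})^{tC_{p}}\to R^{tC_{p}},
\]
the composite of the Tate diagonal and the multiplication.  Here
$R^{(p)}$ is the $p$th smash power and $C_{p}$ acts trivially on $R$.  It
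is a natural map of commutative ring spectra.

\begin{defn}
A \term{Borel base} is a bounded below commutative ring spectrum $R$ with
a lift of $\Fr$ to a map $R\to(R^{tC_{p}})^{h\bT}$ in $\CAlg$.
\end{defn}

Such a lift is an equivariant refinement of $\Fr$, so it makes $R$ a
$p$-cyclotomic ring in the sense of \cite{NS}.  By the universal property
of the Frobenius on $THH(R)$ \cite[IV.2.3]{NS}, the map $\pi$ is then
cyclotomic, and hence so is $THH(A)\sma_{THH(R)}R$ for each $R$-algebra
$A$ \cite[\S3.2]{HRW}.

\section{The circle action on a base}\label{sec:action}

In this section, we prove Theorem~\ref{main:action}.  The point is that
$\Psi$ intertwines the circle action with its pullback along the $p$th
power map $[p]\colon\bT\to\bT$.  The following naturality argument is
used in \cite[4.10]{BMY} when $\cR$ is $THH$ of a commutative ring.

\begin{prop}\label{prop:equivariant}
For any commutative ring precyclotomic spectrum $\cR$, the map $\Psi$
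refines to a map $R\to[p]^{*}R$ of commutative ring spectra with circle
action.
\end{prop}

\begin{proof}
Take a cofibrant point-set model for $\uR$ and view it as a commutative
ring orthogonal spectrum with $\bT$-action.  Since $\bT$ is abelian, it
acts by automorphisms of the underlying $C_{p}$-equivariant ring.  Both
maps in~\eqref{eq:norm} are natural transformations between continuous
functors of that ring.  Therefore $\nu$ is equivariant for the actions
induced by functoriality.  On $R$ this is the given action.

On $\Phi^{C_{p}}\uR$ it is the residual action, pulled back along
$\bT\to\bT/C_{p}$.  Indeed, $\Phi^{C_{p}}\uR$ is a coend of the spaces
$\uR(V)^{C_{p}}$ over a category whose morphisms include the
$C_{p}$-equivariant isometries \cite[V.4.3]{MM}.  The residual action of
$\zeta\in\bT$ differs from the map induced by the automorphism $\zeta$ of
$\uR$ only by the isometries $\zeta\colon V\to V$.  These are
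$C_{p}$-equivariant, so the two maps agree on the coend.

Under the identification $\bT/C_{p}\cong\bT$, the quotient map is $[p]$.
Since $r$ is equivariant, the statement follows.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $X$ be a $p$-complete commutative ring spectrum with circle action.
If $X\simeq[p]^{*}X$, then the circle acts trivially on $X$.
\end{prop}

\begin{proof}
Iterating the equivalence extends the functor $X\colon B\bT\to\CAlg$ over
the colimit
\[
Y=\operatorname{colim}\bigl(B\bT\overto{[p]}B\bT\overto{[p]}\dotsb\bigr)
 =K(\bZ[1/p],2).
\]
The space $\Omega Y$ has the mod $p$ homology of a point, so
$\Sigma^{\infty}_{+}\Omega Y\to\bS$ is a $p$-adic equivalence.  Functors
from $Y$ to $p$-complete spectra are $p$-complete modules over
$\Sigma^{\infty}_{+}\Omega Y$.  The constant diagram functor from
$p$-complete spectra is therefore a symmetric monoidal equivalence.
Passing to commutative algebras, we see that the extension of $X$ is
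constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:action}]
Part (1) follows from the two propositions.

For (2), recall that for bounded below $R$ the spectrum $R^{tC_{p}}$ is
$p$-complete and agrees with $(R\phat)^{tC_{p}}$ \cite[I.2.9]{NS}.  The
equivariant ring map $\ell r^{-1}\colon R\to R^{tC_{p}}$ thus extends to
an equivariant ring map $\varphi\colon R\phat\to(R\phat)^{tC_{p}}$.  After
trivializing the action on $R\phat$, we obtain a lift
\[
\tilde\varphi\colon R\phat\to((R\phat)^{tC_{p}})^{h\bT}.
\]

We claim that $\varphi\Psi\phat\simeq\Fr$ in $\CAlg$.  We have
$\ell r^{-1}\Psi=\ell\nu$.  By naturality of $\ell$, this is the
composite
\[
R\to\Phi^{C_{p}}N_{e}^{C_{p}}R\overto{\ell}(R^{(p)})^{tC_{p}}\to R^{tC_{p}} .
\]
The composite of the first two maps is a lax symmetric monoidal natural
transformation defined on all spectra.  By \cite[III.3.1]{NS} there is
only one such transformation, the Tate diagonal.  The last map is induced
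by the unique $C_{p}$-equivariant ring map $R^{(p)}\to R$ extending the
identity.  After completing and trivializing the action, this is the
usual multiplication.  This proves the claim, and so
$\tilde\varphi\Psi\phat$ is the required lift of $\Fr$.
\end{proof}

\section{Natural transformations into $THH$}\label{sec:nat}

In this section, we classify the natural maps $C\to Z\sma THH(C)$, where
$Z$ is a fixed spectrum and $C$ ranges over $\Alg$.  Everything here is
non-equivariant.  We enlarge the universe as needed to form functor
categories.

\begin{notn}
Let $U\colon\Alg\to\Sp$ be the forgetful functor and $F$ its left adjoint.
For functors with stable target, $\Nat$ denotes the spectrum of natural
transformations.  Let $a\colon\bT_{+}\sma U\to THH$ be the map obtained
from $\iota$ and the circle action.  Split
$\Sigma^{\infty}_{+}\bT\simeq S^{0}\vee S^{1}$ using the unit and the
augmentation.  For a spectrum $X$ with circle action, let
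$d\colon\Sigma X\to X$ be the action of the summand $S^{1}$.
\end{notn}

We use the standard decomposition by word length (see, for example,
\cite[\S3]{Mathew})
\begin{equation}\label{eq:free}
THH(FM)\simeq\bS\vee\bigvee_{j\geq1}\bT_{+}\sma_{C_{j}}M^{(j)},
\end{equation}
in which $a$ restricts to the inclusion of the summand $\bT_{+}\sma M$.
We also use repeatedly that an adjunction $f\dashv g$ gives an
equivalence $\Nat(L\circ g,G)\simeq\Nat(L,G\circ f)$.

Call a functor $G\colon\Sp\to\Sp$ \term{negligible} if
$\Nat(L,G\sma Z)\simeq0$ for every exact functor $L\colon\Sp\to\Sp$ and
every spectrum $Z$.

\begin{prop}\label{prop:negligible}
The cofibers of $M\to UFM$ and of $\bT_{+}\sma M\to THH(FM)$ are
negligible functors of $M$.
\end{prop}

\begin{proof}
Negligible functors are closed under finite sums and cofibers.  Constant
functors are negligible, because $0$ is a terminal object and $L(0)=0$.

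Next let $D\colon\Sp^{2}\to\Sp$ vanish whenever either variable is zero.
The diagonal is left adjoint to the sum, so
\[
\Nat(L(M),D(M,M)\sma Z)\simeq\Nat(L(M_{1})\vee L(M_{2}),D(M_{1},M_{2})\sma Z).
\]
The functor $M\mapsto(M,0)$ is left adjoint to the first projection.  The
summand $L(M_{1})$ therefore contributes $\Nat(L,D(-,0)\sma Z)\simeq0$,
and likewise for $L(M_{2})$.  Hence $M\mapsto D(M,M)$ is negligible.

Taking $D(M_{1},M_{2})=M_{1}\sma\bigvee_{j\geq1}M_{2}^{(j)}$ shows that
$\bigvee_{j\geq2}M^{(j)}$ is negligible.  This settles the first cofiber.
For the second, use~\eqref{eq:free} and note that
$\bigvee_{j\geq2}\bT_{+}\sma_{C_{j}}M^{(j)}$ is the cofiber of the natural
self-map of $\bigvee_{j\geq2}M^{(j)}$ given by the identity minus the
cyclic permutation.
\end{proof}

For a functor $G\colon\Alg\to\Sp$, a spectrum $Z$, and $k\geq0$, put
\[
\aN_{k}(G)=\Nat\bigl(UC_{1}\sma\dotsb\sma UC_{k},\;
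 Z\sma G(C_{1})\sma\dotsb\sma G(C_{k})\bigr),
\]
where the two sides are functors on $\Alg^{k}$.

\begin{prop}\label{prop:nat}
The map $Z\to\aN_{k}(U)$ given by smashing with the identity is an
equivalence, as is $a_{*}\colon\aN_{k}(\bT_{+}\sma U)\to\aN_{k}(THH)$.
In particular, every natural map $C\to Z\sma THH(C)$ has the form
\[
e\sma\iota+e'\sma d\iota,\qquad e\in\pi_{0}Z,\quad e'\in\pi_{-1}Z.
\]
\end{prop}

\begin{proof}
By adjunction,
\[
\aN_{k}(G)\simeq\Nat\bigl(M_{1}\sma\dotsb\sma M_{k},\;
 Z\sma GF(M_{1})\sma\dotsb\sma GF(M_{k})\bigr).
\]
This spectrum vanishes if one of the factors $GF$ is replaced by a
negligible functor.  To see this, write it as an end over the other
variables and note that every term of the end is zero.  By
Proposition~\ref{prop:negligible} we may therefore replace $UF(M_{i})$ by
$M_{i}$ and $THH(FM_{i})$ by $\bT_{+}\sma M_{i}$, one variable at a time.
The resulting functors preserve colimits in each variable, so natural
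transformations between them are determined by evaluation at
$(\bS,\dotsc,\bS)$.  We get $\aN_{k}(U)\simeq Z$ and compatible
equivalences
\[
\aN_{k}(\bT_{+}\sma U)\simeq Z\sma\bT^{k}_{+}\simeq\aN_{k}(THH).
\]
The last statement is the case $k=1$.
\end{proof}

For the multiplicative version we need a formal observation.  In its
statement, $\Map$ denotes spaces of natural transformations and
$\Map^{\otimes}$ denotes spaces of symmetric monoidal ones.

\begin{prop}\label{prop:day}
Let $G'\to G$ be a map of lax symmetric monoidal functors $\aC\to\aD$,
and let $H$ be a third such functor.  Suppose that for all $k\geq0$ the
restriction map
\begin{multline*}
\Map\bigl(Gx_{1}\otimes\dotsb\otimes Gx_{k},\,H(x_{1}\otimes\dotsb\otimes x_{k})\bigr)\\
\to
\Map\bigl(G'x_{1}\otimes\dotsb\otimes G'x_{k},\,H(x_{1}\otimes\dotsb\otimes x_{k})\bigr)
\end{multline*}
is an equivalence.  Then $\Map^{\otimes}(G,H)\to\Map^{\otimes}(G',H)$ is
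an equivalence.
\end{prop}

\begin{proof}
Using the symmetric monoidal Yoneda embedding, we may assume that $\aC$
is small and $\aD$ is presentably symmetric monoidal.  Lax symmetric
monoidal functors are then commutative algebras for the Day convolution
$\circledast$ on $\Fun(\aC,\aD)$ \cite{Glasman}, \cite[\S2.2.6]{HA}.  The
hypothesis says that $\Map(G^{\circledast k},H)\to\Map(G'^{\circledast k},H)$
is an equivalence for all $k$.  Each iterate $\Sym^{\circ n}G$ of the free
commutative algebra functor is, naturally in $G$, a colimit of
convolution powers of $G$.  Hence
$\Map(\Sym^{\circ n}G,H)\to\Map(\Sym^{\circ n}G',H)$ is an equivalence for
all $n\geq0$.  By the monadic resolution, the map in the conclusion is
the totalization of these maps.
\end{proof}

\begin{thm}\label{thm:collapse}
Let $Z$ be a commutative ring spectrum and let
$\theta\colon U\to Z\sma THH$ be a transformation of lax symmetric
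monoidal functors on $\Alg$.  For every commutative ring spectrum $C$,
the composite
\[
C\overto{\theta}Z\sma THH(C)\overto{1\sma\pi}Z\sma C
\]
is homotopic in $\CAlg$ to the inclusion of the second factor.
\end{thm}

\begin{proof}
Write $U_{Z}=Z\sma U$ and $THH_{Z}=Z\sma THH$.  These are symmetric
monoidal functors $\Alg\to\Mod_{Z}$, and $\theta$ extends to a symmetric
monoidal transformation $\theta_{Z}\colon U_{Z}\to THH_{Z}$.

We first show that $\Map^{\otimes}(U_{Z},U_{Z})$ is contractible.  By
extension of scalars it is the space $\Map^{\otimes}(U,Z\sma U)$ formed
in spectra.  Apply Proposition~\ref{prop:day} to the unit map from the
constant functor $\bS$ to $U$, with $H=Z\sma U$.  Since $\bS$ is initial
in $\Alg$, the restriction map in the hypothesis is the evaluation
$\Omega^{\infty}\aN_{k}(U)\to\Omega^{\infty}Z$.  This is an equivalence by
Proposition~\ref{prop:nat}.  For the same reason the constant functor
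$\bS$ is the unit for Day convolution, so the space of symmetric monoidal
maps out of it is contractible.

Now regard $U_{Z}$ and $THH_{Z}$ as oplax symmetric monoidal functors,
that is, as lax ones between the opposite categories.  Colimits of oplax
functors are computed objectwise, since limits of lax ones are
\cite[\S3.2.2]{HA}.  Let $P=\bT_{+}\sma U_{Z}$ be the colimit over the
space $\bT$ of the constant diagram at $U_{Z}$.  The constant family
$\id$ and the family $\zeta\cdot\iota$, for $\zeta\in\bT$, define oplax
transformations
\[
U_{Z}\xleftarrow{\,\mathrm{pr}\,}P\overto{a}THH_{Z}.
\]
Apply Proposition~\ref{prop:day} in the opposite categories to the map
$a$, with $H=U_{Z}$.  Its hypothesis is the second equivalence of
Proposition~\ref{prop:nat}.  We conclude that $\theta_{Z}\simeq a\xi$ for
an oplax transformation $\xi\colon U_{Z}\to P$.  By the previous
paragraph, $\mathrm{pr}\circ\xi\simeq\id$.

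Restrict all of these functors to $\CAlg$.  There the collapse map is a
symmetric monoidal transformation, and $\pi\circ(\zeta\cdot\iota)$ is the
constant family $\id$.  Hence $\pi a\simeq\mathrm{pr}$, and
$\pi\theta_{Z}\simeq\id$ as symmetric monoidal transformations.  Every
$C$ is a commutative algebra object of $\CAlg$, so evaluating at $C$
gives the statement.
\end{proof}

\section{The converse criterion}\label{sec:converse}

The purpose of this section is to prove Theorem~\ref{main:crit}.  We
recover $\Psi$ from the values of a relative structure on the extended
algebras $R\sma C$, and then apply the results of the previous section.

\begin{thm}\label{thm:converse}
Let $\cR$ be a commutative ring precyclotomic spectrum, and suppose that
$THH^{\uR}$ admits a relative precyclotomic structure.  Then the circle
acts trivially on $R\phat$, and $\Psi\phat\simeq\id$ as a map of spectra.
If the structure is multiplicative, then $\Psi\phat\simeq\id$ in $\CAlg$.
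If the circle acts trivially on $R$, the same conclusions hold for $\Psi$
itself.
\end{thm}

\begin{proof}
For $C$ in $\Alg$ we have $THH^{\uR}(R\sma C)\simeq\uR\sma THH(C)$.  Let
$\theta_{C}$ be the non-equivariant composite
\begin{multline*}
C\overto{\iota}THH(C)\simeq\Phi THH(C)\to\Phi(\uR\sma THH(C))\\
\overto{r_{R\sma C}}\uR\sma THH(C).
\end{multline*}
This is a natural map $U\to R\sma THH$, and it is lax symmetric monoidal
if the given structure is multiplicative.

The multiplication $\mu\colon R\sma R\to R$ is a map of commutative
$R$-algebras.  On $THH^{\uR}$ it induces
$\mu(1\sma c)\colon\uR\sma THH(R)\to\uR$.  Naturality of $r_{A}$ for this
map, the condition $r_{R}\simeq r$, and Proposition~\ref{prop:BMY} give
\begin{equation}\label{eq:Psi}
\Psi\simeq\mu\circ(1\sma c)\circ\theta_{R}.
\end{equation}
In the multiplicative case this is a homotopy in $\CAlg$.

By Proposition~\ref{prop:nat}, $\theta=e\sma\iota+e'\sma d\iota$ for some
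$e\in\pi_{0}R$ and $e'\in\pi_{-1}R$.  Since $c$ is equivariant and
$c\iota=\id$, equation~\eqref{eq:Psi} reads $\Psi\simeq e+e'd$.  The unit
of $R$ is equivariant, so $d(1)=0$.  As $\Psi(1)=1$, we find that
\begin{equation}\label{eq:first}
\Psi\simeq\id+e'd .
\end{equation}

The map $[p]$ has degree $p$ on the summand $S^{1}$ of
$\Sigma^{\infty}_{+}\bT$, so Proposition~\ref{prop:equivariant} gives
$\Psi d\simeq p\,d\Psi$.  On the other hand, the standard relation
$d^{2}=\eta d$ and~\eqref{eq:first} give $\Psi d\simeq(1+e'\eta)d$.  The
element $1+e'\eta$ of $\pi_{0}R$ is a unit because $\eta$ is nilpotent.
It follows that $d$, and hence $\Psi-\id$, is divisible by $p$ as a
homotopy class.  Therefore $\Psi-\id$ is nilpotent on $R/p$, and $\Psi$
is a $p$-adic equivalence.  By Theorem~\ref{main:action}(1), the circle
acts trivially on $R\phat$.

Let $\kappa$ be the completion map $R\to R\phat$, or the identity of $R$
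if the action on $R$ is trivial.  In either case $\kappa$ is an
equivariant ring map to a ring with trivial action.  Then $\kappa d\simeq0$,
and~\eqref{eq:first} gives $\kappa\Psi\simeq\kappa$ as maps of spectra.
Moreover $\kappa c$ and $\kappa\pi$ are both equivariant ring maps out of
$R\otimes\bT$ that extend $\kappa$, so they are homotopic.  In the
multiplicative case, \eqref{eq:Psi} and Theorem~\ref{thm:collapse} now
give
\[
\kappa\Psi\simeq\kappa\mu\circ(1\sma\pi)\circ\theta_{R}\simeq\kappa
\]
in $\CAlg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:crit}]
Assume (1).  Since $\Phi$ is symmetric monoidal and preserves colimits,
smash products and colimits of (pre)cyclotomic spectra are formed in
$\Sp^{\bT}$.  Thus $THH$ is a symmetric monoidal functor from $\Alg_{R}$
to cyclotomic $THH(R)$-modules.  By Proposition~\ref{prop:BMY}, $c$ is a
map of commutative algebras in (pre)cyclotomic spectra.  Extension of
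scalars along $c$ is symmetric monoidal, and this gives (2).

Forgetting the module structure shows that (2) implies (3).
Theorem~\ref{thm:converse} shows that (3) implies (1), and it also gives
the last statement.
\end{proof}

\section{Frobenius lifts and nilpotence}\label{sec:nil}

In this section, we prove Theorem~\ref{main:nil}.  We write $MU$ for the
$p$-completion of the complex cobordism spectrum.  The $MU$-modules and
commutative $MU$-algebras to which we apply Tate constructions are
$p$-complete and bounded below, and carry the trivial circle action.
These conditions are preserved by Postnikov truncations and connective
covers.

\begin{notn}
Let $t\in MU^{2}(B\bT)$ be the complex orientation, let $[p](t)$ be the
$p$-series, and put $\pser=[p](t)/t$.  Let $v_{i}\in\pi_{2(p^{i}-1)}MU$ be
the coefficient of $t^{p^{i}}$ in $[p](t)$, so that $v_{0}=p$.  Put
$I_{m}=(v_{0},\dotsc,v_{m-1})$ and $E=MU^{t\bT}$.
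\end{notn}

The $v_{i}$ form a regular sequence, and modulo $I_{m}$ the series
$[p](t)$ begins with $v_{m}t^{p^{m}}$.

For an $MU$-module $X$ as above, $X^{t\bT}$ and $X^{tC_{p}}$ are obtained
from the homotopy fixed points by inverting $t$.  We therefore have a
natural isomorphism
\begin{equation}\label{eq:series}
\pi_{k}X^{t\bT}\cong\prod_{j\in\bZ}\pi_{k+2j}(X)\,t^{j}.
\end{equation}
The Gysin sequence of $BC_{p}\to B\bT$ gives a natural cofiber sequence
of $E$-modules
\begin{equation}\label{eq:gysin}
X^{t\bT}\overto{\pser}X^{t\bT}\to X^{tC_{p}}\to\Sigma X^{t\bT}.
\end{equation}
By~\eqref{eq:series}, $X^{t\bT}$ is $p$-complete, so it agrees with
$(X^{tC_{p}})^{h\bT}$ by \cite[II.4.3]{NS}.

\begin{thm}[Carmeli--Luecke {\cite[3.2, 3.3]{CL}}]\label{thm:CL}
There is a map $\psi\colon MU\to E$ of commutative ring spectra whose
composite with $E\to MU^{tC_{p}}$ is homotopic in $\CAlg$ to $\Fr$.
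\end{thm}

Fix such a map and homotopy.  The map $\psi$ and the canonical map
$MU\to E$ are two complex orientations of $E$, so they determine strictly
isomorphic formal group laws.  Hence, for all $i$,
\begin{equation}\label{eq:invariant}
\psi(v_{i})\equiv v_{i}\pmod{I_{i}\cdot\pi_{*}E}.
\end{equation}
We write $\psi^{*}Y$ for an $E$-module $Y$ viewed as an $MU$-module
through $\psi$.  When $\psi$ is not displayed, $MU$ acts through the
canonical map.

\begin{cons}
For a commutative $MU$-algebra $C$, naturality of the Frobenius and
Theorem~\ref{thm:CL} make $\Fr\colon C\to\psi^{*}C^{tC_{p}}$ a map of
$MU$-modules.  Composing with the boundary map in~\eqref{eq:gysin}, we
get an $MU$-module map
\[
o_{C}\colon C\to\Sigma\psi^{*}C^{t\bT},
\]
natural in $C$.  It is the obstruction to lifting $\Fr$.
\end{cons}

Now fix $m\geq1$.  Put $v=v_{m}$ and $q=|v|=2(p^{m}-1)$, and let
\[
Q=MU/v_{0}\sma_{MU}\dotsb\sma_{MU}MU/v_{m-1}.
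\]
This is a finite cell $MU$-module whose bottom cell $MU\to Q$ lies in
dimension $0$.  Its top cell lies in dimension
\begin{equation}\label{eq:dim}
\sum_{i<m}(2p^{i}-1)=\frac{2(p^{m}-1)}{p-1}-m<q .
\end{equation}

\begin{prop}\label{prop:koszul}
The ideal $I_{m}\cdot\pi_{*}E$ acts by null maps on the $E$-module
$E\sma_{MU}Q$.  There is a map of $E$-modules under $E$
\[
(\psi^{*}E)\sma_{MU}Q\to E\sma_{MU}Q .
\]
\end{prop}

\begin{proof}
Multiplication by $v_{i}$ on $MU/v_{i}$ vanishes on the bottom cell, so
it comes from $\pi_{2|v_{i}|+1}(MU/v_{i})$.  This group is zero because
$MU/v_{i}$ is even.  The first statement follows.

The source of the required map is $E/(\psi v_{0},\dotsc,\psi v_{m-1})$.
By~\eqref{eq:invariant}, each of the elements
$\psi(v_{0}),\dotsc,\psi(v_{m-1})$ acts by a null map on the target.  So
any $E$-module map from $E/(\psi v_{0},\dotsc,\psi v_{i-1})$ to the target,
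with $i<m$, extends over the cofiber of $\psi(v_{i})$.  Starting from
the bottom cell, we extend $m$ times.
\end{proof}

The next proposition is the analogue of the fact that $\delta(p^{N})$ is
$p^{N-1}$ times a $p$-adic unit.

\begin{prop}\label{prop:divide}
Let $N\geq1$, $n=(N-1)q$, and $A=\tau_{\leq n}MU$.  If
$\delta\in\pi_{Nq}A^{t\bT}$ satisfies $\pser\delta=\psi(v)^{N}$, then
\[
\delta\equiv v^{N-1}t^{1-p^{m}}\pmod{I_{m}\cdot\pi_{*}A^{t\bT}}.
\]
\end{prop}

\begin{proof}
Let $J^{s}\subset\pi_{*}E$ be the ideal of series all of whose
coefficients have degree at least $s$.  Then $J^{s}J^{s'}\subset J^{s+s'}$
and $\pi_{*}(\tau_{\leq s}MU)^{t\bT}=\pi_{*}E/J^{s+1}$.  We have
$\pser\equiv p$ modulo $J^{1}$, and $\pi_{*}MU$ is torsion free.  Hence
$\pser$ is not a zero divisor in $\pi_{*}E/J^{n+1}$, and $\delta$ is
determined by its equation.

By naturality of the Tate diagonal, $\Fr(v)$ is the composite
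\[
S^{q}\to((S^{q})^{(p)})^{tC_{p}}\to MU^{tC_{p}} .
\]
The equivariant map $(S^{q})^{(p)}\to MU\to\tau_{\leq q}MU$ is null
because $pq>q$.  So $\Fr(v)$ vanishes in $(\tau_{\leq q}MU)^{tC_{p}}$.
By~\eqref{eq:gysin} we can write
\[
\psi(v)=\pser\gamma+\epsilon,\qquad
\gamma\in\pi_{q}E,\quad\epsilon\in J^{q+1}.
\]
For degree reasons $\gamma\equiv\gamma_{0}t^{1-p^{m}}$ modulo $J^{1}$,
with $\gamma_{0}\in\bZ_{p}$.  Reduce the displayed equation modulo $I_{m}$
and $J^{q+1}$.  Then $\psi(v)$ becomes $v$ by~\eqref{eq:invariant}, and
$\pser$ becomes $vt^{p^{m}-1}$, so the equation reads $v=\gamma_{0}v$.
Since $v\notin I_{m}$, we have $\gamma_{0}\equiv1$ modulo $p$.

Now
\[
\psi(v)^{N}-\epsilon^{N}
 =\pser\,\gamma\sum_{i=0}^{N-1}\psi(v)^{i}\epsilon^{N-1-i},
\]
and $\epsilon^{N}\in J^{n+1}$.  Therefore $\delta$ is the class of
$\gamma\sum_{i}\psi(v)^{i}\epsilon^{N-1-i}$.  Modulo $I_{m}$ we may replace
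$\psi(v)$ by $v\in J^{q}$.  The terms with $i<N-1$ then lie in $J^{n+1}$.
The remaining term is $\gamma v^{N-1}$, which is congruent to
$v^{N-1}t^{1-p^{m}}$ modulo $I_{m}$ and $J^{n+1}$.
\end{proof}

We can now lower exponents in an arbitrary algebra.  No evenness or
torsion hypothesis is needed.

\begin{thm}\label{thm:lower}
Let $B$ be a $p$-complete bounded below commutative $MU$-algebra such
that $o_{B}$ is null, and let $N\geq1$.  If $v^{N}$ maps to zero in
$\pi_{*}(B\sma_{MU}Q)$, then so does $v^{N-1}$.
\end{thm}

\begin{proof}
All maps in this proof are maps of $MU$-modules.  Put $n=(N-1)q$,
$A=\tau_{\leq n}MU$, and $X=\tau_{\leq n}B$.  Let $P$ be the $Nq$-fold
suspension of the $MU$-linear dual of $Q$, and let
$j\colon P\to\Sigma^{Nq}MU$ be dual to the bottom cell.  For any module
$Y$ we have
\[
[P,Y]=\pi_{Nq}(Y\sma_{MU}Q),
\]
and $j^{*}$ is induced by $Y\to Y\sma_{MU}Q$.  By~\eqref{eq:dim}, the
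cells of $P$ lie in dimensions greater than $n$.  Define $M$ and $M_{0}$ by
the cofiber sequences
\[
P\overto{v^{N}j}MU\to M\overto{\partial}\Sigma P,\qquad
\Sigma^{Nq}MU\overto{v^{N}}MU\to M_{0}\overto{\partial_{0}}\Sigma^{Nq+1}MU .
\]
The map $j$ induces $f\colon M\to M_{0}$ under $MU$, with
$\partial_{0}f=\Sigma j\circ\partial$.  The hypothesis says that the unit
of $B$ extends to a map $x\colon M\to B$.  Since $Nq>n$, the unit of $A$
extends to a map $x_{0}\colon M_{0}\to A$.

We first compare the obstructions for $A$ and $B$.  Put
$B'=\tau_{\geq0}B$ and $A'=\tau_{\leq n}B'$.  There are maps of
commutative $MU$-algebras
\[
B\leftarrow B'\to A'\leftarrow A,
\]
and module maps $B\to X\leftarrow A'$ that agree on $B'$.  As $M$ is
connective, $x$ lifts to $B'$.  The resulting map $M\to B'\to A'$ and the
map $M\to M_{0}\to A\to A'$ agree on $MU$.  They are therefore homotopic,
because $[\Sigma P,A']=0$.  By naturality of $o$, the two composites
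\begin{gather}
M\overto{x}B\overto{o_{B}}\Sigma\psi^{*}B^{t\bT}\to\Sigma\psi^{*}X^{t\bT},
\notag\\
M\overto{x_{0}f}A\overto{o_{A}}\Sigma\psi^{*}A^{t\bT}\to\Sigma\psi^{*}X^{t\bT}
\label{eq:null}
\end{gather}
are homotopic.  The first is null, so~\eqref{eq:null} is null.

Next we compute $o_{A}x_{0}$.  The unit $MU\to\psi^{*}A^{t\bT}$ and the
map $\Fr\circ x_{0}\colon M_{0}\to\psi^{*}A^{tC_{p}}$ form a commutative
square with $MU\to M_{0}$ and $A^{t\bT}\to A^{tC_{p}}$, as both composites
send $1$ to $1$.  Complete this square to a map from the cofiber sequence
defining $M_{0}$ to the sequence~\eqref{eq:gysin} for $A$.  We get an
element $\delta\in\pi_{Nq}A^{t\bT}$ with
\[
\pser\delta=\psi(v)^{N},\qquad o_{A}x_{0}=\Sigma\delta\circ\partial_{0}.
\]
Write $\delta_{X}$ for its image in $\pi_{Nq}X^{t\bT}$.

The null map~\eqref{eq:null} is $\Sigma(\delta_{X}j)\circ\partial$.  Hence
$\delta_{X}j$ factors through $v^{N}j\colon P\to MU$.  This means that for
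some $b\in\pi_{0}X^{t\bT}$, the element
\begin{equation}\label{eq:element}
\delta_{X}-\psi(v)^{N}b
\end{equation}
maps to zero in $\pi_{Nq}(\psi^{*}X^{t\bT}\sma_{MU}Q)$.  Smash the map of
Proposition~\ref{prop:koszul} over $E$ with $X^{t\bT}$.  Since $Q$ is
finite, the result is a map under $X^{t\bT}$ with target
$(X\sma_{MU}Q)^{t\bT}$.  So~\eqref{eq:element} lies in the kernel of
\[
\lambda\colon\pi_{*}X^{t\bT}\to\pi_{*}(X\sma_{MU}Q)^{t\bT}.
\]

The map $\lambda$ is computed coefficientwise under~\eqref{eq:series},
and it kills $I_{m}\cdot\pi_{*}X^{t\bT}$.  By~\eqref{eq:invariant},
$\lambda(\psi(v)^{N}b)=\lambda(v^{N}b)$.  Each coefficient of $b$ lifts to
$\pi_{*}B$.  Since $B\sma_{MU}Q$ is a $B$-module, the hypothesis shows that
$v^{N}\cdot\pi_{*}B$ maps to zero in $\pi_{*}(B\sma_{MU}Q)$.  Hence
$\lambda(v^{N}b)=0$, and so $\lambda(\delta_{X})=0$.

By Proposition~\ref{prop:divide},
$\lambda(\delta_{X})=\lambda(v^{N-1}t^{1-p^{m}})$.  Reading off the
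coefficient of $t^{1-p^{m}}$, we see that $v^{N-1}$ maps to zero in
$\pi_{n}(X\sma_{MU}Q)$.  Finally, $Q$ is connective, so
$\pi_{n}(B\sma_{MU}Q)\to\pi_{n}(X\sma_{MU}Q)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:nil}]
Assume (1), and let $B=(MU\sma R)\phat$.  The target of $o_{B}$ is
$p$-complete, so $o_{B}$ is determined by its restriction to $R$.  That
restriction is
\[
R\overto{\Fr}R^{tC_{p}}\to B^{tC_{p}}\to\Sigma B^{t\bT}.
\]
It is null, because $\Fr$ lifts to $(R^{tC_{p}})^{h\bT}$, which maps to
$(B^{tC_{p}})^{h\bT}\simeq B^{t\bT}$.  So Theorem~\ref{thm:lower} applies
to $B$.

Since $R$ is bounded below and $R/p\not\simeq0$, the ring spectrum
$H\bF_{p}\sma R$ is nonzero.  This is the case $m=\infty$.

Suppose that $K(m)_{*}R=0$ with $1\leq m<\infty$.  The spectrum
$Q[v^{-1}]$ is a wedge of suspensions of $v_{m}^{-1}BP/I_{m}$, which has
the Bousfield class of $K(m)$ \cite[2.1]{Ravenel}.  Thus
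$Q[v^{-1}]\sma R\simeq0$.  We have $B\sma_{MU}Q\simeq Q\sma R$, so some
power $v^{N}$ maps to zero in $\pi_{*}(B\sma_{MU}Q)$.  Applying
Theorem~\ref{thm:lower} $N$ times, we find that $1$ maps to zero in
$\pi_{0}(Q\sma R)$.  The truncation $Q\to\tau_{\leq0}Q=H\bF_{p}$ then shows
that $1=0$ in $\pi_{0}(H\bF_{p}\sma R)$, which is a contradiction.

A rationally trivial commutative ring spectrum is $K(1)$-acyclic
\cite{MNN}, so the case $m=0$ follows from the case $m=1$.  A ring
spectrum with $K(m)_{*}R\neq0$ for all $0\leq m\leq\infty$ detects
$p$-local nilpotence by \cite[Cor.~5]{HS}.

Now assume (2), and let $\varphi_{R}$ be the given Frobenius on $R$.  By
\cite[IV.2.3]{NS},
\[
\varphi_{R}=\varphi_{R}\pi\iota\simeq\pi^{tC_{p}}\varphi_{THH(R)}\iota\simeq\Fr .
\]
The map $\varphi_{R}$ is equivariant for the trivial action on its
source, so it lifts to $(R^{tC_{p}})^{h\bT}$.  Thus (1) holds.

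Finally, assume (3).  By Theorem~\ref{thm:converse} and
Theorem~\ref{main:action}(2), $R\phat$ is a Borel base and so satisfies
(1).  For $m\geq1$ we have $K(m)_{*}R=K(m)_{*}R\phat\neq0$.  The case
$m=0$ and the detection of nilpotence follow as before.  A cyclotomic
base satisfies (3) by \cite[Thm.~A]{BMY}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we apply the theorems and show where their hypotheses
are needed.

\subsection{Example: a base obtained from $\Psi\not\simeq\id$}

Let $\uR=\Sigma^{\infty}_{+}\bN$, where the monoid $\bN$ has the trivial
$\bT$-action, and let $r$ be the canonical equivalence
$\Phi\uR\simeq\uR$.  The norm is induced by the diagonal
$\bN\to\bN^{p}$ followed by addition, so $\Psi(t)=t^{p}$.  The criterion
of \cite{BMY} fails, and Theorem~\ref{main:crit} shows that $THH^{\uR}$
has no relative precyclotomic structure extending this $r$.
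Theorem~\ref{main:action}(2) nevertheless applies.  The Frobenius it
produces on $\bS[t]\phat$ sends $t$ to $t^{p}$, as in \cite[\S11.1]{BMS}.

\subsection{Non-examples: rings of finite height}

Each of the following is $K(m)$-acyclic for some finite $m$:
\begin{itemize}
\item any discrete commutative ring;
\item $ko$, $ku$, $tmf$, and the connective cover of any Morava
$E$-theory;
\item the connective algebraic $K$-theory of any discrete commutative
ring \cite{Mitchell};
\item $MSO$ and $MSpin$ at $p=2$, which split $2$-locally into
Eilenberg--Mac\,Lane spectra and connective covers of $KO$ (see
\cite{ABP}).
\end{itemize}
Let $R$ be a bounded below commutative algebra over one of these, with
$R/p\not\simeq0$.  By Theorem~\ref{main:nil}, $R$ is not a Borel base and
does not underlie a cyclotomic base.  No Frobenius on $R$ makes the
collapse map $THH(R)\to R$ cyclotomic.  By Theorem~\ref{main:action}(2),
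the circle acts nontrivially on $R\phat$ for every commutative ring
cyclotomic spectrum with underlying ring $R$.

\subsection{Example: $KU\phat$}

Theorem~\ref{main:nil} fails if $R$ is not bounded below.  The ring
$Y=(KU\phat)^{tC_{p}}$ is rational and even.  The homotopy fixed point
spectral sequence for $Y^{h\bT}$ therefore collapses, and $Y^{h\bT}\to Y$
is a map of rational spectra that is surjective on homotopy groups.  It
has a section, so $KU\phat$ satisfies condition (1), although it is
$K(2)$-acyclic.

\subsection{Non-example: $\bS\times H\bZ$}

Detecting nilpotence does not suffice for a Frobenius lift.  The ring
$\bS\times H\bZ$ detects nilpotence, and its projection to $H\bZ$ is a
ring map with a section as a map of spectra.  A lift of its Frobenius
would give one for $H\bZ$, contradicting Theorem~\ref{main:nil}.

\begin{thebibliography}{99}

\bibitem{ABP}
D.~W. Anderson, E.~H. Brown, and F.~P. Peterson,
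\emph{The structure of the Spin cobordism ring},
Ann. of Math. \textbf{86} (1967).

\bibitem{ABGHLM}
V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson, and
M.~A. Mandell,
\emph{Topological cyclic homology via the norm},
Doc. Math. \textbf{23} (2018).

\bibitem{BMS}
B.~Bhatt, M.~Morrow, and P.~Scholze,
\emph{Topological Hochschild homology and integral $p$-adic Hodge theory},
Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem{BM}
A.~J. Blumberg and M.~A. Mandell,
\emph{The homotopy theory of cyclotomic spectra, 10 years later},
arXiv:2412.15928.

\bibitem{BMY}
A.~J. Blumberg, M.~A. Mandell, and A.~Yuan,
\emph{Relative cyclotomic structures and equivariant complex cobordism},
arXiv:2310.02348.

\bibitem{CL}
S.~Carmeli and K.~Luecke,
\emph{Tate-valued characteristic classes II: Applications},
arXiv:2510.01488.

\bibitem{CNY}
S.~Carmeli, T.~Nikolaus, and A.~Yuan,
\emph{Maps between spherical group rings}, preprint, 2024.

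\bibitem{Glasman}
S.~Glasman,
\emph{Day convolution for $\infty$-categories},
Math. Res. Lett. \textbf{23} (2016).

\bibitem{Hahn}
J.~Hahn,
\emph{On the Bousfield classes of $H_{\infty}$-ring spectra},
arXiv:1612.04386.

\bibitem{HRW}
J.~Hahn, A.~Raksit, and D.~Wilson,
\emph{A motivic filtration on the topological cyclic homology of
commutative ring spectra}, arXiv:2206.11208.

\bibitem{HS}
M.~J. Hopkins and J.~H. Smith,
\emph{Nilpotence and stable homotopy theory II},
Ann. of Math. \textbf{148} (1998).

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MM}
M.~A. Mandell and J.~P. May,
\emph{Equivariant orthogonal spectra and $S$-modules},
Mem. Amer. Math. Soc. \textbf{159} (2002), no.~755.

\bibitem{Mathew}
A.~Mathew,
\emph{Some recent advances in topological Hochschild homology},
Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel,
\emph{On a nilpotence conjecture of J.~P. May},
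J. Topol. \textbf{8} (2015).

\bibitem{Mitchell}
S.~A. Mitchell,
\emph{The Morava $K$-theory of algebraic $K$-theory spectra},
$K$-Theory \textbf{3} (1990).

\bibitem{Nik}
T.~Nikolaus,
\emph{Stable $\infty$-operads and the multiplicative Yoneda lemma},
arXiv:1608.02901.

\bibitem{NS}
T.~Nikolaus and P.~Scholze,
\emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018).

\bibitem{Ravenel}
D.~C. Ravenel,
\emph{Localization with respect to certain periodic homology theories},
Amer. J. Math. \textbf{106} (1984).

\bibitem{Sz}
R.~Szafarczyk,
\emph{An obstruction to lifting schemes to spectral schemes},
arXiv:2607.11853.

\end{thebibliography}

\end{document}
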